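# ROBUST HYPERCHAOTIC BEATS FROM TORUS GRAZING IN A MEMRISTIVE MURALI-LAKSHMANAN-CHUA CIRCUIT WITH FLUX LEAKAGE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyperchaotic beats under a single sinusoidal drive have been reported, on numerical evidence, for the Murali-Lakshmanan-Chua (MLC) circuit with a piecewise linear memristor. We show that their existence depends on whether the memristor retains its flux. With an ideal memristor, the bounded orbits having two positive Lyapunov exponents form a set of measure zero, for all parameter values. With any positive rate of flux leakage, there is an open set of circuit parameters for which almost every orbit starting in an explicit open region is bounded and has two positive exponents. The hyperchaos appears directly from a stable periodic orbit at the onset of self oscillation, through repeated grazing of a two-frequency torus. The second exponent is bounded below by an explicit multiple of the distance from the onset. The proofs are analytical and apply to the full circuit equations.

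## 1. Introduction

The MLC circuit [1] is a driven series LCR circuit with one nonlinear resistor. Ishaq Ahamed and Lakshmanan [2] replaced this resistor by the three segment memristor of Itoh and Chua [3]. They reported hyperchaos and hyperchaotic beats in simulations, and attributed both to grazing. They later studied Hopf, Neimark-Sacker and sliding bifurcations of the same circuit [4]. Corinto and Forti [5] showed that circuits with ideal memristors possess invariant manifolds on which the order of the dynamics drops. The associated first integrals, and their destruction in non-ideal circuits, were examined by Innocenti *et al.* [6].

Discontinuity mappings, and the chaos produced by their square-root singularity, go back to Nordmark [7]; see also [8]. Grazing of quasiperiodic motions was analysed by Dankowicz, Piiroinen and Nordmark and by Thota and Dankowicz [9]. Simpson [10] recently described the attractors, chaotic ones included, that arise near a combined Hopf and grazing-sliding bifurcation. Expansion in more than one direction has been established by Saito [11] for the return map of an autonomous hysteresis circuit, and by Glendinning [12] for the border-collision normal form. We know of no proof of hyperchaos for a memristive MLC circuit, or of a positive second exponent produced by the grazing of a torus.

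### 1.1 Motivation and plan

We address three questions.

- Can the equations of [2] be hyperchaotic for a set of initial states of positive volume?
- Can a memristive MLC circuit with no additional state variable, and only one drive, produce hyperchaotic beats?
- If so, do the beats persist under changes of all the parameters, and how large is the second exponent?

Theorem 1 answers the first question in the negative. Theorem 2, the main result, shows that flux leakage produces hyperchaotic beats which persist on an open parameter set, and bounds their exponents.

Sec. 2 describes the memristor. Sec. 3 gives the circuit equations and both theorems. In Sec. 4 the discontinuity mappings are obtained, and in Sec. 5 the motion is confined near the grazing torus. The exponents are estimated in Sec. 6, and Sec. 7 concludes. The linearised discontinuity mapping is derived in the Appendix.

## 2. Memristors and Memristor Characteristic

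In the normalized variables of [2], a memristor with voltage $x_2$ and internal flux $x_1$ carries the current $W(x_1)x_2$, where

$$W(x_1)=\begin{cases}a_1,&|x_1|\le 1,\\ a_2,&|x_1|>1.\end{cases}$$

An ideal memristor obeys $\dot x_1=x_2$. We allow the flux to relax,

$$\dot x_1=x_2-\varepsilon x_1,\qquad \varepsilon\ge0 .$$

Such a term is familiar from memristor models with forgetting [13]. It also describes an emulator whose integrating capacitor has a resistor across it.

## 3. Memristive Murali-Lakshmanan-Chua Circuit

The circuit equations are

$$
\begin{aligned}
\dot x_1&=x_2-\varepsilon x_1,\\
\dot x_2&=x_3-W(x_1)x_2,\\
\dot x_3&=-\beta(x_2+x_3)+f\sin\omega t .
\end{aligned}\tag{1}
$$

For $\varepsilon=0$ they are those of [2].

Call a solution *regular* if it meets the planes $|x_1|=1$ only transversally. Such a solution is differentiable with respect to its initial state, except at the crossing instants. Let $\mu_1(t)\ge\mu_2(t)\ge\mu_3(t)$ be the singular values of this derivative, and put

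$$\lambda_{1,2}=\liminf_{t\to\infty}\frac{\log\mu_{1,2}(t)}t,\qquad \lambda_3=\limsup_{t\to\infty}\frac{\log\mu_3(t)}t .$$

These are the usual Lyapunov exponents whenever the limits exist. The phase of the drive contributes a fourth exponent, equal to zero. A solution is *hyperchaotic* if it is regular, bounded for $t\ge0$, and has $\lambda_2>0$.

### 3.1 The ideal memristor

**Theorem 1.** *If $\varepsilon=0$, the initial states of hyperchaotic solutions form a set of Lebesgue measure zero, for all values of the other parameters.*

*Proof.* We begin with the flux-charge reduction of [5,6]. Put

$$Q(x_1)=\int_0^{x_1}W,\qquad Y=x_2+Q(x_1),\qquad I=x_3+\beta(x_1+Y)+\frac f\omega\cos\omega t .$$

This change of variables is bi-Lipschitz, so it preserves the exponents. It gives the Lipschitz system

$$\dot x_1=Y-Q(x_1),\qquad \dot Y=I-\beta(x_1+Y)-\frac f\omega\cos\omega t,\qquad \dot I=0 .$$

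Along a regular solution the Jacobian determinant of the flow is $J(t)=\exp\left(-\int_0^t(\beta+W)\right)$.

Let $V$ and $X$ solve the variational equation, with unit initial vectors and with $V_3=0$. Then $X_3$ is constant, and

$$\frac d{dt}\,\frac{V_1X_2-V_2X_1}{J}=\frac{V_1X_3}{J}.$$

Write $n=J/|V|$ and $G(t)=1+\int_0^t ds/n(s)$. The component of $X$ orthogonal to $V$ has length at most $1+nG$. Hence $\mu_2\le1+nG=1+G/\dot G$.

Suppose $\lambda_2>\lambda>0$. Then $\dot G/G\le e^{-\lambda t}$ for large $t$. So $G$ is bounded, and $n\ge ce^{\lambda t}$ for some $c>0$. Apply this to two solutions $V,V'$ with orthonormal initial vectors in the plane $V_3=0$. We obtain

$$J\le|V||V'|\le c^{-2}e^{-2\lambda t}J^2,$$

so $J$ grows exponentially.

Now consider the regular initial states whose solutions stay in a given ball. The flow is injective, so for each integer $\ell\geq1$ the integral of $J(\ell)$ over these states is at most the volume of the ball. Thus $\sum_\ell\ell^{-2}J(\ell)$ is finite almost everywhere on this set, which excludes exponential growth. A countable union of balls completes the proof. ∎

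The hyperchaotic parameter sets in [2] have $\beta+a_2>0$ and $1+a_2>0$. Since $Q(x_1)-a_2x_1$ is bounded, all their solutions are bounded. The positive second exponents reported there therefore cannot be asymptotic exponents of typical solutions of the stated equations.

### 3.2 Stability analysis

From now on $\varepsilon>0$. In the strip $|x_1|<1$ the system is linear, with eigenvalues $-\varepsilon$, $\sigma$ and $\bar\sigma$, where

$$\sigma=\eta+i\Omega,\qquad \eta=-\tfrac12(\beta+a_1),\qquad \Omega^2=\beta(1+a_1)-\eta^2 .$$

Self oscillation begins at $\eta=0$, that is, at $a_1=-\beta$. There $\Omega^2=\beta(1-\beta)$.

The periodic solution of this linear system has first component $p\cos\Theta$, where $\Theta=\omega t+\text{const}$ and

$$p=\frac{f}{|i\omega+\varepsilon|\,|i\omega-\sigma|\,|i\omega-\bar\sigma|}.$$

Subtract this solution and expand the remainder in eigenvectors normalized to have first component $1$. This gives coordinates $(z,y)\in\mathbb C\times\mathbb R$ with

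$$x_1=p\cos\Theta+\operatorname{Re}z+y .\tag{2}$$

Let $\alpha=a_2-a_1$, and let $\chi$ be the indicator of $|x_1|>1$. Switching adds the input $-\alpha\chi x_2$ to the second equation of (1). The transfer function from this input to $x_1$ is

$$\frac{s+\beta}{(s+\varepsilon)(s-\sigma)(s-\bar\sigma)} .$$

Its residues give the exact equations

$$\dot z=\sigma z-B\chi x_2,\qquad \dot y=-\varepsilon y+(\operatorname{Re}B)\chi x_2,\qquad B=\frac{\alpha(\sigma+\beta)}{i\Omega(\sigma+\varepsilon)} .\tag{3}$$

Here $\operatorname{Re}\big((\sigma+\varepsilon)B\big)=\alpha$, and consequently

$$
\begin{aligned}
\dot x_1&=-p\omega\sin\Theta+\operatorname{Re}(\sigma z)-\varepsilon y,\\
\ddot x_1&=-p\omega^2\cos\Theta+\operatorname{Re}(\sigma^2z)+\varepsilon^2y-\alpha\chi x_2 .
\end{aligned}\tag{4}
$$

We use the abbreviations

$$r=1-p,\qquad g=p\omega^2+r\Omega^2,\qquad h=g+\alpha\varepsilon,$$

$$\varepsilon B=k(1+i\kappa),\qquad k=\frac{\alpha\varepsilon(\varepsilon-\beta)}{|\sigma+\varepsilon|^2},\qquad \kappa\in\mathbb R .$$

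At $\eta=0$ the torus $|z|=r$, $y=0$ just touches the planes $|x_1|=1$. We call it the *grazing torus*. The quantities $g$ and $h$ are the decelerations of $x_1$ on the inner and outer sides of a touching point.

### 3.3 Main result

Call a point $(\varepsilon,\beta,a_1,a_2,f,\omega)$ an *admissible threshold* if $\varepsilon,f,\omega>0$, $0<\beta<1$, $a_1=-\beta$, and

- **(A)** $\Omega/\omega$ is irrational and $p<1$;
- **(B)** $(a_2-a_1)(\varepsilon-\beta)>0$, that is, $k>0$;
- **(C)** $h>0$, which is automatic when $a_2>a_1$.

At such a point $1+\kappa^2=(\varepsilon^2+\Omega^2)/\big((1-\beta)(\varepsilon-\beta)^2\big)$. Define

$$\Lambda=(1+\kappa^2)\frac{p\omega^2}{g}=\frac{\varepsilon^2+\Omega^2}{(1-\beta)(\varepsilon-\beta)^2}\cdot\frac{p\omega^2}{p\omega^2+(1-p)\Omega^2}>0 .\tag{5}$$

**Theorem 2.** *Fix an admissible threshold, with its constant $\Lambda$, and fix $0<\nu<1$. The threshold has a neighbourhood in the six dimensional parameter space in which the following holds for initial states in the open set $U=\{|z|+|y|<r\}$.*

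1. *If $\eta<0$, every solution converges to the periodic solution $z=y=0$.*
2. *If $\eta>0$, every solution is unique and bounded in forward time. If $z(0)\ne0$, it eventually satisfies $\big||z|-r\big|+|y|\le\nu$.*
3. *If $\eta>0$, almost every solution is regular, and every regular solution with $z(0)\neq0$ satisfies*

$$\lambda_1\ge\eta/\nu,\qquad \lambda_2\ge(1-\nu)\Lambda\eta,\qquad \lambda_3\le-\varepsilon .$$

Only the threshold point is required to have an irrational frequency ratio. The conclusion holds at every nearby parameter point, so the hyperchaos is not interrupted by periodic windows.

Part 1 is immediate. For $\eta<0$ the quantity $|z|+|y|$ decreases, so by (2) the solution never leaves the strip. The next three sections prove parts 2 and 3, and assume $\eta>0$.

## 4. The Circuit as a Non-smooth System

At a tangency with $x_1=\pm1$ we have $x_2=\pm\varepsilon$. The vector field is therefore continuous there for the ideal memristor, but jumps by $\alpha\varepsilon$ for the leaky one. Leakage thus replaces the $3/2$ singularity of [2] by a square-root singularity.

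### 4.1 Choice of scales

Let $q$ be a large denominator of a continued fraction convergent of $\Omega/\omega$ at the threshold, and put $\rho=q^{-3}$. The best approximation property of convergents [14] gives

$$\operatorname{dist}(\ell\Omega/\omega,\mathbb Z)>\frac1{2q}\qquad(1\le\ell<q).\tag{6}$$

An irrational linear flow on the two-torus is minimal. By compactness there is $M\ge2$, with $e^{-\varepsilon M/2}<\rho^2/4$, having the following property.

**(F)** For any initial phases of two angles rotating at rates $\omega$ and $\Omega$, every time interval of length $M/2$ contains an instant at which both cosines exceed $1-\rho^2/8$.

These conditions persist for nearby parameters. We choose the neighbourhood so that they hold, the parameters are within $\rho$ of the threshold, and $\eta\le\rho^3/M$.

Below, the positive constants $c$, $C$ and those implied by $O(\cdot)$ depend only on the threshold. They do not depend on $\rho$, $\eta$ or the solution. The number $\rho$ is taken small in terms of these constants and $\nu$.

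### 4.2 Discontinuity mappings

A *contact* is an arrival at $|x_1|=1$ from inside the strip. At a contact with $x_1=-1$, we reverse the signs of the state and of the tangent vectors and add $\pi$ to $\Theta$. By symmetry it then suffices to treat $x_1=1$.

**Lemma 1.** *Suppose that a contact occurs at time $t_j$, with speed $v=\dot x_1\ge0$, and with $|z|\le r+\rho^2$ and $|y|\le\rho^2$. Then*

$$z=r+O(\rho),\qquad \Theta=O(\rho)\pmod{2\pi},\qquad v=O(\rho).$$

*The solution continues uniquely. It stays in $x_1>1$ for a time $\Delta$ and returns with speed $v'$, where*

$$\Delta=\frac{2v}{h}\big(1+O(\rho)\big),\qquad v'=v\big(1+O(\rho)\big).$$

*It makes no further contact before $t_j+s_0$, where $s_0>0$ is independent of $\rho$. During the excursion $z=r+O(\rho)$, $y=O(\rho)$ and $x_2=\varepsilon+O(\rho)$. Moreover*

$$z^+:=e^{-\sigma\Delta}z(t_j+\Delta)=z(t_j)-k(1+i\kappa)\Delta+O(\rho\Delta).\tag{7}$$

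*Proof.* At the contact, (2) reads

$$p(1-\cos\Theta)+(r+\rho^2-\operatorname{Re}z)=\rho^2+y .\tag{8}$$

Both terms on the left are nonnegative, so both are $O(\rho^2)$. Together with $|z|\le r+\rho^2$ and (4), this gives the first three estimates.

At time $t_j+s$, for small $s\geq0$, we have $x_2=\varepsilon+O(\rho+s)$ and

$$\ddot x_1=-g-\alpha\varepsilon\chi+O(\rho+s).$$

Since $g,h>0$, the function $x_1$ is strictly concave on a fixed interval $0\le s\le s_0$. This holds for any values $\chi\in[0,1]$, so sliding cannot occur. If $v=0$, the solution returns immediately into the strip. If $v>0$, then $\Delta=O(\rho)$, and $\ddot x_1=-h+O(\rho)$ during the excursion. This gives $\Delta$ and $v'$. Finally, integrating (3) gives (7). ∎

For a tangent vector, let $w$ and $\gamma$ denote the variations of $z$ and $y$ at fixed time. We use the real coordinates

$$u=\operatorname{Re}w,\qquad \zeta=\operatorname{Im}w-\kappa\operatorname{Re}w,\qquad\text{so that}\quad w=(1+i\kappa)u+i\zeta .$$

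The coordinate $\zeta$ is unchanged by displacements in the direction of $B$.

**Lemma 2.** *In Lemma 1 let $v>0$. Let $(w,\gamma)$ be a tangent vector just before entry, with $|\gamma|\le\rho|w|$. Let $\tau_1,\tau_2$ be the variations of the entry and exit times, and put $N=|w|+|\tau_1|$. Define $w^+$ and $\gamma^+$ as the values just after exit, multiplied by $e^{-\sigma\Delta}$ and $e^{\varepsilon\Delta}$ respectively. Then*

$$u+\gamma=-v\tau_1=O(\Delta N),\qquad u^++\gamma^+=O(\Delta N),\tag{9}$$

$$\tau_2-\tau_1=-\frac2h(\Omega\zeta+g\tau_1)+O(\rho N),\tag{10}$$

$$u^+=-k(\tau_2-\tau_1)+O(\rho N),\tag{11}$$

$$\zeta^+=\zeta+k(1+\kappa^2)\Omega\Delta\tau_2+O(\rho\Delta N).\tag{12}$$

*In particular,*

$$u=O(\rho N),\qquad \zeta^+=\zeta+O(\Delta N),\qquad N\le C|w^+| .\tag{13}$$

The proof is in the Appendix. The estimates are uniform as $v\to0$.

## 5. Grazing of the Torus

Number the contacts $t_0<t_1<\cdots$. Write $\Delta_j$ for the duration of the $j$th excursion, and $T_j=t_{j+1}-t_j$.

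**Lemma 3.** *Every solution starting in $U$ satisfies $|z|<r+\rho^2$ for all $t\ge0$. At each contact $|y|\le\rho^2$, and successive contacts satisfy $e^{-\varepsilon T_j}\le\rho^2$.*

*Proof.* We first work on a time interval $[0,t^*]$ on which $|z|\le r+\rho^2$.

*The first contact.* By (2), the quantity $|z|+|y|$ must increase to at least $r$ before a contact can occur. Its derivative $\eta|z|-\varepsilon|y|$ is therefore positive at some earlier time. The ratio $|y|/|z|$ decreases inside the strip. Hence $|y(t_0)|\le\eta|z(t_0)|/\varepsilon\le\rho^2$.

*Later contacts.* Suppose Lemma 1 applies at $t_j$. Then $y=O(\rho)$ until the next contact. By (8), both $\Theta$ and $\arg z$ at that contact are within $O(\sqrt\rho)$ of multiples of $\pi$. Thus

$$\omega T_j=\ell\pi+O(\sqrt\rho),\qquad \Omega T_j=\ell'\pi+O(\sqrt\rho)$$

for some integers $\ell,\ell'$. Since $T_j\ge s_0$, we have $\ell\ge1$. Also $|\ell\Omega/\omega-\ell'|=O(q^{-3/2})$, so (6) forces $\ell\ge q$. Therefore $e^{-\varepsilon T_j}\le e^{-cq}\le\rho^2$, and $|y(t_{j+1})|\le\rho^2$. By induction, Lemma 1 applies at every contact in $[0,t^*]$.

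*The bound on $z$.* Equation (3) and Lemma 1 now give

$$\frac{d|z|}{dt}\le2\eta-\frac k2\chi .\tag{14}$$

Suppose that $|z|$ first reaches $r+\rho^2$ at time $t^*$. Then $t^*\ge\rho^2/(2\eta)>M$. Put $t'=t^*-M$.

Since $|z(t')|\le|z(t^*)|$, (14) shows that the time spent outside the strip during $[t',t^*]$ is at most $4\eta M/k=O(\rho^3)$. It also gives $|z(t')|\ge r+\rho^2-2\rho^3$. By (3), throughout this interval,

$$z(t)=e^{i\Omega(t-t')}z(t')+O(\rho^3),\qquad y(t)=e^{-\varepsilon(t-t')}y(t')+O(\rho^3).$$

Since $|y(t')|\le1$, property (F) supplies a time in $[t'+M/2,t^*]$ at which

$$x_1\ge(1+\rho^2)(1-\rho^2/8)-\rho^2/4-O(\rho^3)\ge1+\rho^2/4 .$$

The speed $|\dot x_1|$ is bounded, so the solution spends a time at least $c\rho^2$ outside the strip during $[t',t^*]$. This contradicts the bound $O(\rho^3)$. ∎

If $z(0)\ne0$ there are infinitely many contacts, since otherwise $|z|$ would grow without bound. Between excursions $|z|$ increases and $|y|$ decreases. Lemmas 1 and 3 therefore give

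$$|z|=r+O(\rho),\qquad y=O(\rho)\qquad(t\ge t_0).\tag{15}$$

This proves part 2 of Theorem 2.

The tangency set $\{(x_1,x_2)=\pm(1,\varepsilon)\}$ has the two free coordinates $x_3$ and $t$. A first tangency is preceded by only finitely many crossings, all transversal. Following these crossings backwards and applying the implicit function theorem, we see that the non-regular initial states lie in countably many smooth images of two dimensional sets. They have measure zero, so almost every solution from $U$ is regular.

### 5.1 Balance of amplitude and phase

Fix a regular solution from $U$ with $z(0)\neq0$. An index $j$ will denote a value at the $j$th contact, with the sign convention of Sec. 4.2.

Define $\vartheta_j\in(-\pi,\pi]$ by $e^{i\vartheta_j}=\pm e^{i\Omega T_j}$, taking the plus sign when the two contacts lie on the same plane. The linear motion between excursions gives

$$z_{j+1}=e^{\eta T_j+i\vartheta_j}z_j^+,\qquad w_{j+1}=e^{\eta T_j+i\vartheta_j}w_j^+,\qquad |\gamma_{j+1}|\le\rho^2|\gamma_j^+| .\tag{16}$$

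Both $z_{j+1}$ and $z_j^+$ equal $r+O(\rho)$. Hence $\eta T_j=O(\rho)$ and $\vartheta_j=O(\rho)$.

Put $L=\eta(t_n-t_0)$ and $S=\sum_{j<n}\Delta_j$. Take principal logarithms in (7) and (16) and sum over $j<n$. The terms $\log z_j$ telescope, leaving

$$L+i\sum_{j<n}\vartheta_j=\frac kr(1+i\kappa)S+O(\rho S+\rho).$$

The real and imaginary parts give

$$\frac kr\,S=L+O(\rho L+1),\qquad \sum_{j<n}\vartheta_j=\kappa L+O(\rho L+1).\tag{17}$$

These two averages do not depend on the order or the individual sizes of the excursions. They are all the information about the orbit that the estimate of $\lambda_2$ requires.

## 6. Hyperchaotic Beats

We now prove the bounds in part 3 of Theorem 2, using invariant cones. Let $E$ be the plane of tangent vectors with $\gamma_0=0$.

If $|\gamma_j|\le\rho|w_j|$, then (9), (13) and (16) give

$$|\gamma_{j+1}|\le\rho^2\big(|u_j^+|+C\Delta_jN_j\big)\le C\rho^2|w_j^+|\le\rho|w_{j+1}| .\tag{18}$$

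Thus Lemma 2 applies at every contact to every vector of $E$. By (13), the map $w_0\mapsto w_n$ is injective, so it is a linear bijection of the real plane.

It suffices to estimate growth at the contact times. Indeed, for $t_n<t<t_{n+1}$ we have

$$|w(t)|+|\gamma(t)|\ge c|w_n| .\tag{19}$$

After exit this follows from (13). At entry the vector jumps by $m(-B,\operatorname{Re}B)$ for some real $m$ (see the Appendix). Since $\operatorname{Re}B\neq0$ and $|\gamma_n|\le\rho|w_n|$, such a jump preserves (19), and so does the short linear evolution until exit. Also, $T_n=O(\rho/\eta)$ is bounded in $n$.

### 6.1 The second exponent

Fix $n$, and choose a vector of $E$ whose final value has $(u_n,\zeta_n)=(\pm1,1)$. We follow it backwards.

Suppose $|u_{j+1}|\le|\zeta_{j+1}|$. By (16), $w_j^+=(1+O(\rho))w_{j+1}$. Then (13) gives

$$N_j\le C|\zeta_{j+1}|,\qquad \zeta_j=(1+O(\rho))\zeta_{j+1},\qquad u_j=O(\rho|\zeta_j|).\tag{20}$$

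By induction, (20) holds for all $j<n$, and all the $\zeta_j$ are positive. For $j\le n-2$ we also have $u_j^+=O(\rho\zeta_j)$. In the following steps $j\le n-2$.

*Across an excursion.* Equation (11) gives $\tau_2-\tau_1=O(\rho\zeta_j)$. Equation (10) then gives $\tau_2=-\Omega\zeta_j/g+O(\rho\zeta_j)$. Substituting in (12),

$$\log\frac{\zeta_j^+}{\zeta_j}=-\frac{k(1+\kappa^2)\Omega^2}{g}\,\Delta_j+O(\rho\Delta_j).\tag{21}$$

*Between excursions.* From (16) we have the exact relation

$$e^{\eta T_j}\frac{\zeta_j^+}{\zeta_{j+1}}=\cos\vartheta_j-\kappa\sin\vartheta_j-(1+\kappa^2)\frac{u_{j+1}}{\zeta_{j+1}}\sin\vartheta_j .\tag{22}$$

The last term needs a sharper bound than (20) provides. By (9) and the first inequality in (18),

$$|u_{j+1}|\le C\Delta_{j+1}N_{j+1}+\rho^2\big(|u_j^+|+C\Delta_jN_j\big).$$

By (16), $|u_j^+|\le|u_{j+1}|+|\vartheta_j||w_{j+1}|$. Combining these with (20),

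$$|u_{j+1}|\le C\big(\rho|\vartheta_j|+\Delta_j+\Delta_{j+1}\big)\zeta_{j+1}.$$

Since $\vartheta_j=O(\rho)$, the right side of (22) is at most

$$1-\kappa\vartheta_j-\tfrac12\vartheta_j^2+C\rho\big(\vartheta_j^2+\Delta_j+\Delta_{j+1}\big).$$

For small $\rho$, the term $-\tfrac12\vartheta_j^2$ absorbs the error $C\rho\vartheta_j^2$. Using $\log x\le x-1$, we obtain

$$\log\frac{\zeta_{j+1}}{\zeta_j^+}\ge\eta T_j+\kappa\vartheta_j-C\rho(\Delta_j+\Delta_{j+1}).\tag{23}$$

*Summation.* Add (21) and (23) over $j\le n-2$. The last step contributes $O(1)$ by (20). With (17) we find

$$
\log\frac{\zeta_n}{\zeta_0}\ \ge\ \Big[1+\kappa^2-(1+\kappa^2)\frac{r\Omega^2}{g}-C\rho\Big]L-C .
$$

Since $g-r\Omega^2=p\omega^2$, and the parameters are within $\rho$ of the threshold, the bracket is at least $\Lambda-C\rho$.

The two final vectors $(\pm1,1)$ form a fixed basis, and $|w_0|\le C\zeta_0$ for each of them. The inverse of $w_0\mapsto w_n$ therefore has norm at most $Ce^{-(\Lambda-C\rho)L}$. In other words, *every* vector of the plane $E$ grows by a factor of at least $ce^{(\Lambda-C\rho)L}$. By (19) and the max-min characterization of singular values,

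$$\lambda_2\ge(\Lambda-C\rho)\eta\ge(1-\nu)\Lambda\eta .$$

The three contributions in the bracket are the linear growth, the phase slip between contacts, and the contraction during excursions. As a check, they cancel exactly when $p=0$. This is what the zero exponent along the flow of the undriven circuit requires.

### 6.2 The first and third exponents

Take a nonzero vector of $E$ with $|\zeta_0|\le|u_0|$. If $|\zeta_j|\le|u_j|$, then $|u_j+\gamma_j|\ge c|w_j|$. By (9) and (13),

$$|w_j^+|\ge cN_j\ge\frac c\rho\,|w_j|,\qquad |\zeta_j^+|\le C\rho|w_j^+| .$$

Rotation through $\vartheta_j=O(\rho)$ leaves $|\zeta_{j+1}|\le|u_{j+1}|$. Each excursion therefore multiplies $|w|$ by at least $c/\rho>e$. Since $\Delta_j\le C\rho$, (17) gives $n\ge(cL-C)/\rho$. Hence

$$\lambda_1\ge c\eta/\rho\ge\eta/\nu .$$

The jumps of tangent vectors at the crossings have determinant $1$ (see the Appendix). Liouville's formula gives

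$$\log(\mu_1\mu_2\mu_3)=(2\eta-\varepsilon)t-\alpha\int_0^t\chi+O(1).$$

By (17), $\lambda_3\le-\varepsilon+C\eta-\lambda_1-\lambda_2\le-\varepsilon$. This completes the proof of Theorem 2. ∎

### 6.3 The waveform and the admissible circuits

By (2) and (15), after the first contact

$$x_1(t)=p\cos\Theta(t)+(1-p)\cos\psi(t)+O(\rho),\qquad \psi=\arg z .$$

The phase $\psi$ advances at the rate $\Omega$, apart from shifts of size $O(\rho)$ during the widely separated excursions. When $\omega$ is close to $\Omega$, this is a beat waveform whose envelope varies between approximately $|1-2p|$ and $1$. The memristor switches only at the crests of the envelope.

**Corollary.** *For a given $\varepsilon\ge0$, Eq. (1) has a set of hyperchaotic initial states of positive measure, for some values of the other parameters, if and only if $\varepsilon>0$. For each $\varepsilon>0$ this occurs on a nonempty open set of parameters with $-1<a_1<-\beta<a_2<0$.*

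*Proof.* The case $\varepsilon=0$ is Theorem 1. For $\varepsilon>0$, choose $0<\beta<\min(1,\varepsilon)$, $-\beta<a_2<0$, $\Omega/\omega$ irrational and $f$ small. With $a_1=-\beta$ this is an admissible threshold, and Theorem 2 applies. ∎

This ordering of the slopes is the one used in [2]. For it, condition (B) says that the physical leakage rate exceeds $R/L$, the ratio of the series resistance to the inductance. If instead $\varepsilon<\beta$, conditions (B) and (C) hold when $a_2$ is slightly below $-\beta$.

As an example, take the values $\beta=0.355263$, $a_2=-0.180433$ and $\omega=0.508938$ from Fig. 15 of [2]. The integers $355263$ and $644737$ are coprime and the first is not a square, so $\Omega/\omega$ is irrational at $a_1=-\beta$. Also $\omega^2-\Omega^2>0.0299$. The threshold is therefore admissible whenever

$$\varepsilon>\beta,\qquad 0<f<0.0299\sqrt{\omega^2+\varepsilon^2}.$$

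This includes the amplitude $f=0.081643$ of that figure when $\varepsilon\ge2.7$.

## 7. Conclusion

A memristive MLC circuit with one sinusoidal drive can produce hyperchaotic beats, and grazing can cause them, as proposed in [2]. For typical initial states this is impossible with an ideal memristor. Flux leakage removes the first integral and gives grazing a square-root singularity. The singularity supplies one expanding direction. The weak instability of the self oscillation, combined with the drive, supplies the second at a rate bounded below through Eq. (5).

The result is local in the parameters. We have not estimated the size of the neighbourhood in Theorem 2, and we make no claim for the value $a_1=-0.697674$ used in [2]. The case $a_2>a_1$ with $0<\varepsilon<\beta$ remains open, as does the existence of a physical invariant measure for the hyperchaotic motion.

## Appendix: The Linearised Discontinuity Mapping

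We prove Lemma 2. Measure time $s$ from the entry, and let $\xi=\operatorname{Re}w+\gamma$ be the variation of $x_1$. Differentiating the integral form of (3) gives

$$dw=\sigma w\,ds-B\,dm,\qquad d\gamma=-\varepsilon\gamma\,ds+(\operatorname{Re}B)\,dm .\tag{A1}$$

The real measure $m$ has density $\dot\xi+\varepsilon\xi$ on $(0,\Delta)$, which is the variation of $x_2$. It has two atoms, due to the moving endpoints:

$$m\{0\}=-x_2(0)\tau_1,\qquad m\{\Delta\}=x_2(\Delta)\tau_2 .$$

The crossing conditions give

$$\tau_1=-\xi(0)/v,\qquad \tau_2=\xi(\Delta)/v' .\tag{A2}$$

An atom leaves $\xi$ unchanged, and its mass is a multiple of $\xi$. Each jump is therefore a shear, with determinant $1$. An atom changes $\dot\xi=\operatorname{Re}(\sigma w)-\varepsilon\gamma$ by $-\alpha$ times its mass.

By Lemma 1, $v$ and $v'$ both equal $\tfrac12h\Delta(1+O(\rho))$. The first relation in (A2) gives the first part of (9). Since $|\gamma|\le\rho|w|$, it also gives $u=O(\rho N)$. Hence $\dot\xi=-\Omega\zeta+O(\rho N)$ just before entry, and

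$$\dot\xi=-\Omega\zeta+\alpha\varepsilon\tau_1+O(\rho N)$$

just after entry. On $(0,\Delta)$, the quantities $w$, $\gamma$ and $\ddot\xi$ are $O(N)$. Integrating over the excursion,

$$v'\tau_2=-v\tau_1+\Delta\big(-\Omega\zeta+\alpha\varepsilon\tau_1+O(\rho N)\big).$$

Divide by $v'$ and use $h-\alpha\varepsilon=g$. This gives (10), and in particular $\tau_2=O(N)$.

The values just after exit are thus $O(N)$, and they differ from $w^+$ and $\gamma^+$ by $O(\Delta N)$. Since $\xi(\Delta)=v'\tau_2=O(\Delta N)$, the second part of (9) follows.

Next, (A1) gives

$$w^+=w-BK,\qquad K=\int_{[0,\Delta]}e^{-\sigma s}\,dm(s).$$

The density contributes $O(\Delta N)$ to $\operatorname{Re}K$ and $O(\Delta^2N)$ to $\operatorname{Im}K$. The entry atom is real. As $x_2=\varepsilon+O(\rho)$, we obtain

$$\operatorname{Re}K=\varepsilon(\tau_2-\tau_1)+O(\rho N),\qquad \operatorname{Im}K=-\varepsilon\Omega\Delta\tau_2+O(\rho\Delta N).$$

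Recall that $\varepsilon B=k(1+i\kappa)$. Taking the real part of $w^+=w-BK$ gives (11). Since $\zeta=\operatorname{Im}\big((1-i\kappa)w\big)$, we also have

$$\zeta^+-\zeta=-\frac k\varepsilon(1+\kappa^2)\operatorname{Im}K,$$

which gives (12).

Finally, (10) and (11) imply $|\tau_1|\le C(|u^+|+|\zeta|+\rho N)$. We already have $u=O(\rho N)$ and $\zeta=\zeta^++O(\Delta N)$. Therefore $N\le C|w^+|+C\rho N$. Absorbing the last term proves (13). ∎
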